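\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{All smooth patterns in fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every translation-invariant semialgebraic pattern, we find the dimension threshold at which it appears in fractal percolation, and the threshold at which it appears in every subset of positive natural measure. No transversality is assumed. In particular we settle the case of similar and isometric copies of arbitrary finite sets in $\R^d$. On a single event of full probability, every $C^1$ pattern whose first threshold is exceeded appears in every $C^1$-diffeomorphic image of the limit set. The corresponding statement for subsets of positive measure holds in the class $C^{1,\gamma}$ and is false in the class $C^1$.
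\end{abstract}

\maketitle

\section{Introduction and summary of main results}

\subsection{Introduction}
Hausdorff dimension alone does not decide whether a subset of $\R^d$ contains a given finite configuration. For random sets one can hope for exact answers. Shmerkin and Suomala \cite{SS20} obtained such answers for fractal percolation, extending work of Rams and Simon \cite{RS14,RS15} on sums, projections and distances. They found the dimension thresholds for eight classes of configurations, among them homothetic copies of finite sets, angles, similar triangles and similar planar polygons. They also found thresholds for subsets of positive natural measure, in analogy with the relative Szemer\'edi theorems of Conlon and Gowers \cite{CG16} and Schacht \cite{Sch16}. Later they treated collinear points in the plane \cite{SS25}.

The method of \cite{SS20} has two restrictions. It applies to finite-dimensional families of algebraic varieties in $(\R^d)^m$. It also requires transversality: in particular, each projection of the variety onto a group of factors must have the largest possible rank. This fails already for isometric copies of a triangle in $\R^3$, and simplices in higher dimensions were left open in \cite[Remark 6.13]{SS20}. We remove both restrictions.

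Without transversality, the threshold is governed by the most constrained subconfiguration, as it is for subgraphs of a random graph \cite{Bol81}. Kosenko, Medina and Yavicoli \cite{KMY26} recently proved a rank criterion of this kind for a fixed scale-invariant family of configurations in the Brownian trace. For a fixed target one also has capacity criteria; see \cite{LP16} for one percolation and \cite{BCP24} for sums of independent ones. The main difficulty here is to handle all patterns at once.

\subsection{Summary of results}
Fix $2^{-d}<p<1$. Give each dyadic cube $Q\subsetneq[0,1)^d$ an independent coin $\xi_Q$, equal to $1$ with probability $p$ and to $0$ otherwise. A cube is \emph{retained} if its coin and those of its ancestors equal $1$. Let $A_n$ be the union of the retained cubes of side $2^{-n}$, and let $A=\bigcap_n\overline{A_n}$. Almost surely on $A\ne\varnothing$, the set $A$ has dimension $s=d+\log_2p$. The natural measure $\nu$ is the weak limit of the densities $\nu_n=p^{-n}\mathbf 1_{A_n}$.

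Let $\Delta\subset(\R^d)^m$ be the set of tuples with two equal entries, where $m\geq 2$. A \emph{pattern} is a nonempty $C^1$ submanifold $V\subset(\R^d)^m\setminus\Delta$ that is invariant under the translations $(x_i)\mapsto(x_i+z)$, $z\in\R^d$. For $I\subset[m]=\{1,\dots,m\}$ write $\pi_I(x)=(x_i)_{i\in I}$. For a linear subspace $T\subset(\R^d)^m$ put
\[
s_1(T)=d-\min_{I\ne\varnothing}\frac{\dim\pi_I(T)}{|I|},\qquad
s_2(T)=d-\min_{|I|\ge2}\frac{\dim\pi_I(T)-d}{|I|-1}.
\]
Finally, let $s_j(V)=\min_{a\in V}s_j(T_aV)$. Note that $s_1\le s_2$.

\begin{thm}\label{thm:main}
Almost surely on $A\neq\varnothing$, the following holds for all $m$, all patterns $V$ with $s>s_1(V)$, and all $C^1$ diffeomorphisms $f$ of $\R^d$. For every sufficiently small $r>0$,
\begin{equation}\label{eq:main}
\dim_H\bigl(f(A)^m\cap rV\bigr)\ge\dim V-m(d-s)>0.
\end{equation}
If $s>s_1(T_aV)$ for every $a\in V$, then the Hausdorff and packing dimensions of this set both equal $\dim V-m(d-s)$.

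Conversely, if $V$ is a fixed semialgebraic pattern and $s\le s_1(V)$, then almost surely $A^m\cap V=\varnothing$.
\end{thm}

We write $C^{1,\gamma}$ for maps and manifolds whose derivative is locally $\gamma$-H\"older.

\begin{thm}\label{thm:sz}
Almost surely, the following holds for all $m$ and $\gamma\in(0,1]$, all $C^{1,\gamma}$ patterns $V$ with $s>s_2(V)$, all $C^{1,\gamma}$ diffeomorphisms $f$ of $\R^d$, and all Borel sets $A'$ with $\nu(A')>0$. For every sufficiently small $r>0$,
\[
f(A')^m\cap rV\neq\varnothing .
\]

Conversely, if $V$ is a fixed semialgebraic pattern and $s\le s_2(V)$, then almost surely there is a Borel set $A'\subset A$ of full $\nu$-measure with $(A')^m\cap V=\varnothing$.
\end{thm}

The difference in regularity between the two theorems is genuine.

\begin{thm}\label{thm:counter}
Let $d=2$ and $V=\{(x,y):x^1-y^1=1\}$, so that $s_2(V)=1$. Suppose $s>1$. Almost surely there are a $C^1$ diffeomorphism $f$ of $\R^2$ and a Borel set $A'\subset A$ of full $\nu$-measure such that $f(A')^2\cap rV=\varnothing$ for a dense set of $r>0$.
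\end{thm}

The thresholds are easy to compute. Put $D_j=(j+1)(d-j/2)$.

\begin{cor}\label{cor:similar}
Let $S\subset\R^d$ have $m\geq2$ points, and let $m_j$ be the largest number of points of $S$ in an affine $j$-plane. The pattern of similar copies of $S$ has thresholds
\[
s_1=d-\min_{1\le j\le d}\frac{D_j+1}{m_j},\qquad s_2=d-\min_{1\le j\le d}\frac{D_j+1-d}{m_j-1}.
\]
For isometric copies, replace $D_j+1$ by $D_j$. In particular:
\begin{enumerate}
\item For a nondegenerate simplex with $j+1$ vertices, $(s_1,s_2)$ equals $(\frac j2,\frac{j+1}2)$ for isometric copies and $(\frac j2-\frac1{j+1},\frac{j+1}2-\frac1j)$ for similar copies.
\item Almost surely on $A\ne\varnothing$, the set $A$ contains a similar copy of every $m$-point set if and only if $s>d-2d/m$. Every set of positive $\nu$-measure does so if and only if $s>d-d/(m-1)$.
\end{enumerate}
\end{cor}

\begin{rems}
(i) Suppose $\dim\pi_I(T_aV)=\min\{d|I|,\dim V\}$ for all $a$ and $I$, as in \cite{SS20}. With $q=md-\dim V$ we get $s_1=q/m$ and $s_2=q/(m-1)$. We thus recover the thresholds in Theorems 1.1 and 1.4 of \cite{SS20}, and the dimension formula in its Theorem 1.3. Its positive probability statements at unit scale follow from Corollary \ref{cor:stable} below.

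(ii) The dimension of $V$ does not determine the threshold. Let $S$ span $\R^3$ and consist of $13$ collinear points and two others. Its similar copies form a $7$-dimensional pattern, but $s_1=3-\frac6{13}>3-\frac7{15}$.

(iii) A translation-invariant semialgebraic subset of $(\R^d)^m\setminus\Delta$ is a finite union of semialgebraic patterns. Its thresholds are therefore also determined, endpoints included.

(iv) The converse statements use the stratification described in \S\ref{ss:opt}. We do not claim them for arbitrary $C^1$ patterns. We also leave open whether $f$ may be merely bi-Lipschitz in Theorem \ref{thm:main}.
\end{rems}

\subsection{General strategy}
Away from $\Delta$, the set $A^m$ is locally a product of independent percolations. The ranks of the maps $\pi_I$ give a Frostman condition on products of cubes of different sizes. This condition controls all moments of the mass of a slice (Lemma \ref{lem:moments}), and it replaces the dependency degrees of \cite{SS20}.

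Controlling martingale increments on a finite net of slices is an idea from \cite{PR16,SS18,SS20}. Nets of smooth surfaces are too large for this, so we use only nets of planes, and linearize. For $C^{1,\gamma}$ surfaces one can linearize over a number of generations proportional to the current one, and this gives uniform convergence of the slices. A $C^1$ surface allows far fewer generations. There we call a cube good if every plane through its core meets the cores of many good subcubes, and show that good cubes exist. Recursions of this type go back to Chayes, Chayes and Durrett \cite{CCD88}, and ours also resembles the recurrent compact sets of Moreira and Yoccoz \cite{MY01}. Nets of lines were used to control all $C^1$ curves from above in \cite{BJJKP21}. The local structure of the passage to sets of positive measure (bounded fibres, then a density point) follows \cite[\S7]{SS20}.

\section{Notation}

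We write $\alpha=d-s$, so that $p=2^{-\alpha}$, and $M=md$. Except in \S\ref{ss:counter}, distances are taken in the maximum norm. The letter $K$ denotes a finite random constant, and $\|\cdot\|_q$ is the $L^q(\PP)$ norm. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are deterministic, and depend on $q$ only if this is indicated. We write $\pi_i=\pi_{\{i\}}$ and $\pi^i=\pi_{[m]\setminus\{i\}}$.

Let $\Q_n^d$ be the family of half-open dyadic subcubes of $[0,1)^d$ of level $n$, that is, of side $\ell(Q)=2^{-n}$. A cube $Q=Q_1\times\dots\times Q_m\in\Q_n^M$ has \emph{factors} $Q_i$. Its \emph{$t$-core} is the set of its points at distance at least $t\ell(Q)$ from $\partial Q$. Let $\Sigma_n\subset\R^M$ be the set of points having some real coordinate in $2^{-n}\mathbb Z$.

The \emph{product model} consists of $m\geq1$ independent percolations $A^{(i)}$, with densities $\nu_n^{(i)}$ and measures $\nu^{(i)}$. Put $\mu_n(x)=\prod_i\nu^{(i)}_n(x_i)$, and call $Q\in\Q_n^M$ retained if $\mu_n>0$ on $Q$. Let $\BB_n$ be the $\sigma$-algebra generated by the coins of level at most $n$.

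To \emph{renormalize} $Q\in\Q_n^M$ is to map it homothetically onto $[0,1)^M$, keeping only the coins of the proper descendants of $Q_i$ in the $i$th percolation. The result is a copy of the product model that is independent of $\BB_n$. The same is true if we start from a single percolation and $Q$ has distinct factors.

\section{Preliminaries on fractal percolation}

We use the following standard facts; see \cite{LP16}. The measure $\nu$ is nonzero almost surely on $A\ne\varnothing$. Its expectation is Lebesgue measure on the unit cube, so a fixed Lebesgue null set is almost surely $\nu$-null. Harris' inequality states that increasing events in the coins are positively correlated.

We also use this case of Janson's inequality \cite[Theorem 2.1]{Jan04}. Let $X_1,\dots,X_N$ be indicators with means at least $\vartheta$. Suppose each depends on a set of coins, and each of these sets meets at most $D$ of them, itself included. Then
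\begin{equation}\label{eq:janson}
\PP\Bigl(\sum X_i\le\vartheta N/2\Bigr)\le\exp\bigl(-\vartheta^2N/(2D)\bigr).
\end{equation}

\begin{lemma}\label{lem:lln}
Let $\mathfrak R$ be an event for a single percolation. Call a cube \emph{rich} if $\mathfrak R$ holds after renormalizing it. Almost surely, for each dyadic cube $P_0$, the number $R_n$ of retained rich subcubes of $P_0$ of level $n$ satisfies $2^{-sn}R_n\to\PP(\mathfrak R)\nu(P_0)$.
\end{lemma}

\begin{proof}
Let $Z_n$ count the retained subcubes of level $n$. Then $2^{-sn}Z_n=\nu_n(P_0)\to\nu(P_0)$. Given $\BB_n$, the variable $R_n$ is binomial with parameters $Z_n$ and $\PP(\mathfrak R)$. Hence $2^{-sn}(R_n-\PP(\mathfrak R)Z_n)$ has second moment at most $2^{-sn}$, and tends to $0$ almost surely.
\end{proof}

The next lemma is a special case of \cite[Proposition 5.13]{SS20}. We include a short proof.

\begin{lemma}\label{lem:polar}
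Let $E\subset(\R^d)^j\setminus\Delta$ be a countable union of $C^1$ manifolds of dimension at most $\alpha j$. Then almost surely $A^j\cap E=\varnothing$.
\end{lemma}

\begin{proof}
We may take $E$ to be a compact piece of one manifold. Let $Z_n$ count the products of $j$ retained cubes of level $n$ whose closure meets $E$. There are $O(2^{\alpha jn})$ candidates. Since $E$ is at positive distance from $\Delta$, each is counted with probability $O(p^{jn})$. By Fatou's lemma, $\liminf Z_n<\infty$ almost surely. Also $\PP(Z_{n+1}=0\mid\BB_n)\ge(1-p)^{2^dZ_n}$. By L\'evy's zero-one law, almost surely some $Z_n$ vanishes.
\end{proof}

For a measure $\eta$ on $\R^M$ define
\[
F_\beta(\eta)=\sup\frac{\eta(Q_1\times\dots\times Q_m)}{\ell(Q_1)^\beta\cdots\ell(Q_m)^\beta}.
\]
The supremum is over dyadic subcubes $Q_i$ of $[0,1)^d$, whose levels may differ.

\begin{lemma}\label{lem:moments}
Let $\beta>\alpha$ and $F_\beta(\eta)\le1$. In the product model, for all integers $q\ge1$ and $n,n_1,\dots,n_m\geq0$, all $i\in[m]$ and all dyadic cubes $R\subset[0,1)^d$,
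\begin{align}
\Bigl\|\int\prod_l\nu^{(l)}_{n_l}(x_l)\,d\eta\Bigr\|_q&=O(q^m),\label{eq:m1}\\
\Bigl\|\int_{\pi_i^{-1}R}\prod_l\nu^{(l)}_{n_l}(x_l)\,d\eta\Bigr\|_q&=O\bigl(q^m2^{\alpha n_i}\ell(R)^\beta\bigr),\label{eq:m2}\\
\Bigl\|\int(\mu_{n+1}-\mu_n)\,d\eta\Bigr\|_q&=O_q\bigl(2^{-(\beta-\alpha)n/4}\bigr).\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
For $x,y\in[0,1)^d$ let $k(x,y)=\sum_t2^{\alpha t}$, summed over the levels $t\geq0$ at which $x$ and $y$ lie in the same cube. For each $y\in[0,1)^M$,
\[
\int_{[0,1)^M}\prod_lk(x_l,y_l)\,d\eta(x)\le\sum_{t_1,\dots,t_m\ge0}2^{(\alpha-\beta)(t_1+\dots+t_m)}=O(1).
\]
Now add points $z_1,\dots,z_q\in[0,1)^d$ one at a time. If $z_j$ shares cubes with earlier points down to level $t\le n$ and no further, it requires $n-t$ new coins to equal $1$. Therefore
\[
\EE\prod_{j=1}^q\nu_n(z_j)\le\prod_{j=2}^q\sum_{j'<j}k(z_j,z_{j'}).
\]
Expand the $q$th moment in \eqref{eq:m1} as an integral over $q$ points of $[0,1)^M$, apply this bound in each factor, and integrate the points in reverse order. Each integration costs $O(q^m)$. This proves \eqref{eq:m1}.

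For \eqref{eq:m2}, bound $\nu^{(i)}_{n_i}$ by $2^{\alpha n_i}$. Then apply \eqref{eq:m1} to the image of $\eta|_{\pi_i^{-1}R}$ under $\pi^i$, for which $F_\beta\le\ell(R)^\beta$. When $m=1$ this step is trivial.

For \eqref{eq:m3} we may assume $q\ge2d/(\beta-\alpha)$. Pass from $\mu_n$ to $\mu_{n+1}$ one factor at a time. The $i$th step changes the integral by
\[
\sum_{R\in\Q^d_{n+1}}a_R\bigl(\xi^{(i)}_R/p-1\bigr),\qquad
a_R=\int_{\pi_i^{-1}R}\prod_{l<i}\nu_{n+1}^{(l)}\prod_{l\ge i}\nu_n^{(l)}\,d\eta .
\]
The family $(a_R)$ is independent of the coins $\xi_R^{(i)}$ in this sum. By Khintchine's inequality for bounded centred variables, and then Cauchy--Schwarz, the $L^q$ norm of the sum is at most
\[
O_q(1)\Bigl\|\bigl(\textstyle\sum a_R^2\bigr)^{1/2}\Bigr\|_q\le O_q(1)\,\bigl\|\max a_R\bigr\|_q^{1/2}\,\bigl\|\textstyle\sum a_R\bigr\|_q^{1/2}.
\]
The last factor is $O_q(1)$ by \eqref{eq:m1}. By \eqref{eq:m2}, $\|\max a_R\|_q=O_q(2^{dn/q}2^{(\alpha-\beta)n})$. The claim follows.
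\end{proof}

\section{Intersections with families of smooth surfaces}

Throughout this section we work in the product model.

\subsection{Sheets}
An injective linear map $\Lambda\colon\R^k\to\R^M$ is \emph{admissible} if
\[
\beta:=\min_{I\ne\varnothing}\frac{\rank\pi_I\Lambda}{|I|}>\alpha ,
\]
that is, if $s>s_1(\Lambda\R^k)$. It is \emph{oblique} if none of its $M$ rows vanishes. Both conditions are open. Fix an admissible $\Lambda$ and put $h=k-m\alpha>0$. Let $\U$ be a closed ball of linear maps centred at $\Lambda$, with radius small in terms of $\Lambda$.

A \emph{sheet} is a $C^1$ map $\phi\colon\R^k\to\R^M$ with $D\phi(u)\in\U$ for all $u$. We use the same word for its image. Let $\eta_\phi$ be the image of $\leb^k$ under $\phi$. A sheet is \emph{$\e$-flat} if $\|D\phi(u)-D\phi(v)\|\le\e$ whenever $|u-v|\le1$. The $\gamma$-H\"older seminorm of $D\phi$ is denoted $[D\phi]_\gamma$.

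Renormalizing a cube of level $n$ with lower corner $z$ turns $\phi$ into the sheet $2^n(\phi(u_0+2^{-n}u)-z)$, where $u_0$ is ours to choose. This preserves $\e$-flatness and multiplies $[D\phi]_\gamma$ by $2^{-\gamma n}$.

\begin{lemma}\label{lem:geom}
The following hold uniformly over all sheets $\phi$.
\begin{enumerate}
\item The map $\phi$ is bi-Lipschitz, and $F_\beta(\eta_\phi)=O(1)$.
\item If $\Lambda$ is oblique, there is $C_0\ge2$ such that for all $n\ge0$, $t>0$ and all balls $B\subset\R^k$ of radius at least $2^{-n}$,
\[
\leb^k\{u\in B:\dist(\phi(u),\Sigma_n)\le t2^{-n}\}\le C_0t\,\leb^k(B).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be a projection onto $k$ real coordinates for which $\Pi\Lambda$ is invertible. There are finitely many such $\Pi$ and $\U$ is small, so the maps $\Pi\phi$ are uniformly bi-Lipschitz. Hence so is $\phi$.

Consider cubes $Q_i$ of levels $n_i$. Relabel so that $n_1\ge\dots\ge n_m$, and put $n_{m+1}=0$. Let $r_i=\rank\pi_{[i]}\Lambda\geq\beta i$ and $r_0=0$. Choosing independent rows greedily, we find $\Pi$ as above that uses $r_i-r_{i-1}$ coordinates of the $i$th factor. Thus $\eta_\phi(\prod Q_i)=O(2^{-\sum(r_i-r_{i-1})n_i})$. Part (1) follows because
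\[
\sum_i(r_i-r_{i-1})n_i=\sum_ir_i(n_i-n_{i+1})\ge\beta\sum_ii(n_i-n_{i+1})=\beta\sum_in_i .
\]

For (2), choose $e$ such that no coordinate of $\Lambda e$ vanishes. Along lines parallel to $e$, each coordinate of $\phi$ is monotone, with speed bounded above and below. Let $\rho$ be the radius of $B$, and assume $t\le1$. On such a line inside $B$, the sheet approaches $O(2^n\rho)$ of the hyperplanes forming $\Sigma_n$, and spends time $O(t2^{-n})$ near each. Fubini's theorem concludes the proof.
\end{proof}

When $\Lambda$ is oblique we fix $\delta=1/(4C_0)$. By part (2),
\begin{equation}\label{eq:core}
\text{each ball of radius $2^{-n}$ contains a point $u$ with }\dist(\phi(u),\Sigma_n)>3\delta2^{-n}.
\end{equation}
We call $\phi$ \emph{central} if $\phi(0)\in[\delta,1-\delta]^M$. The next lemma extracts a central sheet from a small piece of a manifold.

\begin{lemma}\label{lem:local}
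Let $\Lambda$ be oblique, let $\Lambda_0$ be an interior point of $\U$, and let $\e>0$. There is $\e'>0$ with the following property. Fix $\rho>0$ and a compact set $E\subset(]0,1[^d)^m\setminus\Delta$, and let $\ell$ be large. For every $C^1$ map $\phi_0\colon B(0,2\rho)\to E$ with $\|D\phi_0-\Lambda_0\|\le\e'$, there are a cube $Q\in\Q_\ell^M$ with distinct factors and a central $\e$-flat sheet $\phi$ such that $\phi(\R^k)\cap[0,1]^M$ lies in the renormalized image of $\phi_0$.

If also $[D\phi_0]_\gamma\le H$, and $\ell$ is large in terms of $\gamma$ and $H$ as well, then $[D\phi]_\gamma\le1$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth cutoff equal to $1$ on $B(0,1)$ and supported in the interior of $B(0,2)$. Put
\begin{equation}\label{eq:extend}
\phi_1(u)=\psi(u)+\zeta(u/\rho)\bigl(\phi_0(u)-\psi(u)\bigr),\qquad\psi(u)=\phi_0(0)+\Lambda_0u .
\end{equation}
Then $\|D\phi_1-\Lambda_0\|=O(\e')$, so $\phi_1$ is an $\e$-flat sheet if $\e'$ is small. By \eqref{eq:core}, there is $u_0\in B(0,2^{-\ell})$ such that $\phi_1(u_0)$ lies in the $\delta$-core of a cube $Q$ of level $\ell$. For large $\ell$ this cube has distinct factors, and $\phi_1^{-1}(\overline Q)\subset B(0,\rho)$, where $\phi_1=\phi_0$. Renormalize $Q$ using this $u_0$. The last claim holds because $[D\phi_1]_\gamma$ is bounded in terms of $\rho$, $\gamma$ and $H$.
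\end{proof}

\subsection{An upper bound for $C^1$ sheets}
Let $N_n(\phi)$ be the number of retained cubes of level $n$ within distance $2^{-n}$ of $\phi$. Let $N_n(\phi,i,R)$ count those whose $i$th factor is $R$.

Average the measures $\eta_{\phi+z}$ over $|z|\le C2^{-n}$, with $C$ a large constant. The resulting measure has $F_\beta=O(1)$, and gives mass $\Omega(2^{-kn})$ to every cube of level $n$ within distance $2^{1-n}$ of $\phi$. Since $\mu_n=2^{m\alpha n}$ on retained cubes, \eqref{eq:m1} and \eqref{eq:m2} give
\begin{equation}\label{eq:count}
\|N_n(\phi)\|_q=O(q^m2^{hn}),\qquad\|N_n(\phi,i,R)\|_q=O\bigl(q^m2^{(h+\alpha-\beta)n}\bigr).
\end{equation}
These bounds remain valid if we count cubes within distance $2^{1-n}$.

\begin{prop}\label{prop:upper}
Almost surely, for every family $\cS$ of sheets whose derivatives are uniformly equicontinuous,
\[
\sup_{\phi\in\cS}N_n(\phi)\le2^{(h+o(1))n}.
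\]
\end{prop}

\begin{proof}
Fix $\e_1>0$. We will choose integers $q$ and $L$, and then $\e>0$. Let $Z_j$ be the maximum of $N_{jL}(\phi)$ over all $\e$-flat sheets. This is a maximum over finitely many deterministic families of cubes, so it is measurable.

If $\e$ is small in terms of $L$, then near the unit cube every $\e$-flat sheet is within $2^{-L}$ of a member of a fixed family $\Psi$ of $2^{O(L)}$ affine sheets. Sorting cubes by their ancestors of level $L$ gives
\[
Z_{j+1}\le\max_{\psi\in\Psi}\sum_QZ_j(Q).
\]
Here $Q$ runs over the retained cubes of level $L$ within $2^{1-L}$ of $\psi$, and $Z_j(Q)$ is $Z_j$ after renormalizing $Q$. Each $Z_j(Q)$ is independent of $\BB_L$. Minkowski's inequality conditional on $\BB_L$, together with \eqref{eq:count}, yields
\[
\|Z_{j+1}\|_q\le|\Psi|^{1/q}\,O(q^m2^{hL})\,\|Z_j\|_q .
\]
Choose $q$ and then $L$ so that the factor in front of $\|Z_j\|_q$ is at most $2^{(h+\e_1/2)L}$. By Markov's inequality and Borel--Cantelli, almost surely $Z_j\le2^{(h+\e_1)jL}$ for all large $j$.

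Almost surely this holds for all rational $\e_1>0$ and after renormalizing any cube. Given $\cS$ and $\e_1$, all members of $\cS$ become $\e$-flat after renormalizing cubes of some fixed level. Summing over these cubes, and using $N_n\le2^{ML}N_{n'}$ for $n'\le n\le n'+L$, we get $\sup_{\cS}N_n\le K2^{(h+\e_1)n}$.
\end{proof}

\subsection{Uniform convergence for $C^{1,\gamma}$ sheets}
The functions $\mu_n$ jump across $\Sigma_n$, and a sheet may run along $\Sigma_n$. We therefore damp $\mu_n$ near the grid. Fix $\gamma\in(0,1]$ and $b\ge1$, let $\tau=\gamma/4$, and define
\[
\chi_n(x)=\min_{0\le j\le n}\min\bigl\{1,\;b\,2^{(1+\tau)j}\dist(x,\Sigma_j)\bigr\},\qquad
Y_n^\phi=\int\chi_n\mu_n\,d\eta_\phi .
\]

\begin{prop}\label{prop:conv}
Fix $H$, and let $\cS$ be the family of sheets with $[D\phi]_\gamma\le H$. Almost surely $\sup_n\sup_{\phi\in\cS}Y_n^\phi<\infty$. If $\Lambda$ is oblique, then almost surely $Y_n^\phi$ converges uniformly on $\cS$ to a limit $Y^\phi$.
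\end{prop}

\begin{proof}
Put $g_n=\chi_{n+1}(\mu_{n+1}-\mu_n)$. Then
\begin{equation}\label{eq:incr}
Y^\phi_{n+1}-Y_n^\phi=\int g_n\,d\eta_\phi-\int(\chi_n-\chi_{n+1})\mu_n\,d\eta_\phi .
\end{equation}
The last integral is nonnegative. If $\Lambda$ is oblique, Lemma \ref{lem:geom}(2) shows that each cube of level $n$ meets $\{\chi_n\neq\chi_{n+1}\}$ in $\eta_\phi$-measure $O(2^{-(k+\tau)n})$. The last integral is then $O(2^{-(h+\tau)n}N_n(\phi))$. By Proposition \ref{prop:upper}, this decays exponentially, uniformly on $\cS$. So both claims follow once we show that $\sup_\cS|\int g_n\,d\eta_\phi|$ almost surely decays exponentially.

Since $\chi_{n+1}$ vanishes on $\Sigma_{n+1}$, the function $g_n$ is Lipschitz with constant $O(2^{(1+\tau+m\alpha)n})$. It vanishes outside the retained cubes of level $n$. Let $n'=\lfloor(1-\tau)n\rfloor$ and tile $\R^k$ by cubes $B$ of side $2^{-n'}$. On each $B$, the sheet $\phi\in\cS$ is within $O(2^{-(1+\gamma)n'})=O(2^{-(1+2\tau)n})$ of an affine sheet $\psi_B$. For large $n$, the set of $u$ for which $g_n(\phi(u))$ or $g_n(\psi_B(u))$ is nonzero has measure $O(2^{-kn}N_n(\phi))$. Hence
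\begin{equation}\label{eq:lin}
\Bigl|\int g_n\,d\eta_\phi-\sum_B\int_Bg_n(\psi_B(u))\,du\Bigr|=O\bigl(2^{-(h+\tau)n}N_n(\phi)\bigr).
\end{equation}

For $Q\in\Q^M_{n'}$ and an affine sheet $\psi$, let
\[
X(Q,\psi)=\int_{[0,2^{-n'})^k}(\mathbf 1_Qg_n)(\psi(u))\,du .
\]
This vanishes unless $Q$ is retained. If $Q$ is retained, renormalizing it turns $X(Q,\psi)$ into $2^{-hn'}\int(\mu_{n-n'+1}-\mu_{n-n'})\,d\eta$, where $\eta$ is deterministic and $F_\beta(\eta)=O(1)$. Put $c=\tau(\beta-\alpha)/8$. By \eqref{eq:m3},
\[
\PP\bigl(|X(Q,\psi)|>2^{-hn'-cn}\bigr)=O_q(2^{-cqn}).
\]
The function $\mathbf 1_Qg_n$ is Lipschitz with constant $2^{O(n)}$. So, up to an error $2^{-hn'-cn}$, it suffices to consider $2^{O(n)}$ pairs $(Q,\psi)$, where the exponent does not depend on $q$. Take $q$ large and apply Borel--Cantelli. Almost surely, for all large $n$, we have $|X(Q,\psi)|\le2\cdot2^{-hn'-cn}$ for all $Q$ and $\psi$.

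Split the sum in \eqref{eq:lin} according to the cube $Q\in\Q_{n'}^M$ containing $\psi_B(u)$. Only cubes counted by $N_{n'}(\phi)$ contribute, each for $O(1)$ tiles $B$. The sum is therefore $O(2^{-hn'-cn}N_{n'}(\phi))$. Proposition \ref{prop:upper}, applied to this bound and to \eqref{eq:lin}, gives the required decay.
\end{proof}

\begin{prop}\label{prop:pos}
Let $\Lambda$ be oblique, and let $\cS^\circ$ be the family of central sheets with $[D\phi]_\gamma\le1$. If $b$ is large, the increasing event $\{\inf_{\cS^\circ}Y^\phi>0\}$ has positive probability.
\end{prop}

\begin{proof}
For $\phi\in\cS^\circ$ we have $\eta_\phi([0,1)^M)=\Omega(1)$. By Lemma \ref{lem:geom}(2), the part of the unit cube where $\chi_n<1$ has $\eta_\phi$-measure $O(b^{-1}\sum_j2^{-\tau j})$. Hence $\EE Y_n^\phi=\Omega(1)$ for large $b$. The sequence $Y_n^\phi$ is bounded in $L^2$ by \eqref{eq:m1}, so $\EE Y^\phi>0$.

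The family $\cS^\circ$ is compact for locally uniform convergence. Each $Y_n^\phi$ is continuous in $\phi$, so almost surely $Y^\phi$ is too. Thus every $\phi$ has a neighbourhood on which $\inf Y>0$ with positive probability. These events are increasing, if we define $Y^\phi$ everywhere as $\liminf Y_n^\phi$. Take a finite subcover and apply Harris' inequality.
\end{proof}

\subsection{Stable intersections with $C^1$ sheets}

\begin{thm}\label{thm:stable}
Let $\Lambda$ be admissible and oblique. There are $\e>0$ and an increasing event $\mathfrak G$ of positive probability on which, for every central $\e$-flat sheet $\phi$,
\[
\dim_H\bigl(\phi(\R^k)\cap(A^{(1)}\times\dots\times A^{(m)})\bigr)\ge h .
\]
\end{thm}

\begin{proof}
Let $L_0$ be a large integer. Every cube is \emph{$0$-good}. The unit cube is \emph{$(j+1)$-good} if the following holds for all $L\ge L_0$ and all central affine sheets $\psi$:
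\begin{equation}\label{eq:good}
\text{$\psi$ meets the $2\delta$-cores of at least $2^{hL-L^{2/3}}$ retained $j$-good cubes of level $L$.}
\end{equation}
Any other cube is $(j+1)$-good if it is so after renormalization. These events are increasing in the coins and decreasing in $j$. Call a cube \emph{good} if it is $j$-good for all $j$, and let $\mathfrak G$ be the event that the unit cube is good. There are finitely many cubes of level $L$. So on $\mathfrak G$, \eqref{eq:good} holds with ``good'' in place of ``$j$-good''.

\emph{Step 1: a regularity event.} Given $L$, put $n=L-\lfloor\sqrt L\rfloor$. Fix a family $\Psi_L$ of $2^{O(L)}$ central affine sheets such that, near the unit cube, every central affine sheet is within $\delta2^{-L}$ of one of them. Let $\mathfrak E_L\in\BB_n$ be the event that for all $\psi\in\Psi_L$ and all $i,R$,
\[
\int\mu_n\,d\eta_\psi\ge c_1,\qquad N_n(\psi)\le L^{2m+1}2^{hn},\qquad N_n(\psi,i,R)\le L^{2m+1}2^{(h+\alpha-\beta)n}.
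\]
By \eqref{eq:count} with $q=L^2$ and Borel--Cantelli, the last two conditions almost surely hold for all large $L$. By Propositions \ref{prop:conv} and \ref{prop:pos}, if $c_1>0$ is small, then with positive probability the first does too. Hence there is $c_0>0$ such that $\PP(\bigcap_{L\ge L_0}\mathfrak E_L)\ge2c_0$ for all large $L_0$.

\emph{Step 2: $\PP(\mathfrak G)\ge c_0$.} Assume that a cube is $j$-good with probability at least $c_0$. We prove the same for $j+1$, with $L_0$ independent of $j$. Condition on a realization of $\BB_n$ in $\mathfrak E_L$, and fix $\psi\in\Psi_L$.

Let $\mathcal H$ consist of the retained cubes of level $n$ whose $L^{-2m-2}$-core meets $\psi$. By Lemma \ref{lem:geom}(2), the other retained cubes contribute $O(L^{-2m-2}2^{-hn}N_n(\psi))=O(1/L)$ to $\int\mu_n\,d\eta_\psi$. Any one cube contributes $O(2^{-hn})$. Therefore $|\mathcal H|=\Omega(2^{hn})$.

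Since $2^{-L}$ is much smaller than $L^{-2m-2}2^{-n}$, \eqref{eq:core} shows that each $Q\in\mathcal H$ contains a cube $Q'$ of level $L$ whose $3\delta$-core meets $\psi$. Choose $Q'$ as a function of $Q$ and $\psi$. Let $X_Q$ indicate that $Q'$ is retained and $j$-good. Its conditional mean is at least $\vartheta=c_0p^{m\sqrt L}$. It depends only on the coins below the factors of $Q$, so \eqref{eq:janson} applies with $D=mL^{2m+1}2^{(h+\alpha-\beta)n}$. For large $L$ we get
\[
\sum_{Q\in\mathcal H}X_Q\ge\vartheta|\mathcal H|/2\ge2^{hL-L^{2/3}},
\]
except with conditional probability at most $\exp(-2^{(\beta-\alpha)L/2})$.

If this bound holds for all $\psi\in\Psi_L$, then \eqref{eq:good} holds at level $L$ for all central affine sheets. So the unit cube is $(j+1)$-good with probability at least
\[
2c_0-\sum_{L\ge L_0}|\Psi_L|\exp\bigl(-2^{(\beta-\alpha)L/2}\bigr).
\]
This is at least $c_0$ if $L_0$ is large.

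\emph{Step 3: following a sheet.} Work on $\mathfrak G$, and let $\phi$ be central and $\e$-flat. Suppose $\phi(u)$ lies in the $\delta$-core of a retained good cube $Q$ of level $n$. Let $\psi$ be the affine map tangent to $\phi$ at $u$. On $\psi^{-1}(Q)$ we have $|\phi-\psi|\le\omega_n2^{-n}$. Here $\omega_n=O(\e)$ by flatness, and $\omega_n\to0$ because $D\phi$ is uniformly continuous on bounded sets. The numbers $\omega_n$ can be taken independent of $Q$ and $u$.

Suppose $L\geq L_0$ and $\omega_n\le\delta2^{-L}$. By \eqref{eq:good} applied in $Q$, the sheet $\phi$ meets the $\delta$-cores of at least $2^{hL-L^{2/3}}$ retained good subcubes of level $n+L$. Choose $\e$ so small that $L=L_0$ is always allowed.

Starting from the unit cube, iterate this along levels $0=n_0<n_1<\cdots$. We can let $n_{j+1}-n_j\to\infty$ so slowly that each step is allowed and $n_{j+1}/n_j\to1$. Divide mass equally among the chosen subcubes at each step. A chosen cube of level $n_j$ receives mass at most $2^{-(h-o(1))n_j}$. The limit measure is supported on $\phi(\R^k)\cap\prod A^{(i)}$, and the mass distribution principle finishes the proof.
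\end{proof}

\section{Patterns in fractal percolation}

\subsection{Existence of patterns}
We return to a single percolation. By Lindel\"of's theorem, we can fix countably many balls $\U$, over all $m$ and $k$, whose interiors cover the admissible maps. We arrange that those with oblique centres cover the oblique admissible maps. A map of $\R^d$ acts on $(\R^d)^m$ factor by factor.

For a ball $\U$ with oblique centre and an integer $\ell$, let $\mathfrak R(\U,\ell)$ be the following event. All cubes of level $\ell$ are retained, and $\mathfrak G$ holds after renormalizing each $Q\in\Q_\ell^M$ with distinct factors. By Harris' inequality, this event has positive probability.

\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
Assume that $\nu\ne0$, and that the conclusion of Lemma \ref{lem:lln} holds for all the events $\mathfrak R(\U,\ell)$. Choose $x_0$ such that every dyadic cube containing it has positive measure. Given $V$ and $f$, choose $a\in V$ with $s>s_1(T_aV)$. Put $g=f^{-1}$ and $G=Dg(f(x_0))$.

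After translating $a$, we may assume that every $Ga_i$ has positive coordinates. Fix $t>0$ with $2tGa\in(]0,1[^d)^m$. Let $\theta\colon B(0,1)\subset\R^k\to V$ be a local parametrization with $\theta(0)=a$, and put $\Lambda_0=G\,D\theta(0)$. Then $\rank\pi_I\Lambda_0=\dim\pi_I(T_aV)$ for all $I$, so $\Lambda_0$ is admissible. By translation invariance each $\pi_i\Lambda_0$ is onto, so $\Lambda_0$ is oblique. It is thus interior to one of our balls $\U$ with oblique centre.

Let $P_0\ni x_0$ be a small dyadic cube. For small $r$, choose $n$ with $t':=2^nr\in(t,2t]$. Let $P\subset P_0$ be a cube of level $n$ with lower corner $z$. Define
\begin{equation}\label{eq:zoom}
\phi_0(u)=\Bigl(2^n\bigl[g\bigl(f(z)+r\theta_i(u/t')\bigr)-z\bigr]\Bigr)_{i\in[m]},\qquad|u|\le t .
\end{equation}
By translation invariance, $\phi_0$ parametrizes part of $g(rV)$ in the renormalized coordinates of $P^m$.

As $P_0$ shrinks to $x_0$, the map $\phi_0(u)-t'G\theta(u/t')$ tends to $0$ in $C^1$, uniformly in $P$ and $r$. The points $t'Ga$, $t'\in[t,2t]$, form a compact subset of $(]0,1[^d)^m\setminus\Delta$. Hence Lemma \ref{lem:local} applies to $\phi_0$, with the $\e$ of Theorem \ref{thm:stable}. The choice of $\rho$, $E$ and $\ell$ is the same for all sufficiently small $P_0$, and for all $P$ and $r$.

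Fix such a $P_0$. By Lemma \ref{lem:lln}, for all small $r$ we can take $P$ to be retained and rich for $\mathfrak R(\U,\ell)$. Apply Theorem \ref{thm:stable} in the subcube of $P^m$ given by Lemma \ref{lem:local}. We get $\dim_H(A^m\cap g(rV))\ge k-m\alpha$. Since $f$ is locally bi-Lipschitz, this is \eqref{eq:main}.

For the upper bound, assume the conclusion of Proposition \ref{prop:upper} for all our balls $\U$, after renormalizing any cube with distinct factors. Suppose $s>s_1(T_aV)$ for all $a$. Applying $g$ does not change the ranks of the $\pi_I$, so all tangent planes of $g(rV)$ are images of admissible maps. By \eqref{eq:extend}, $g(rV)$ is a countable union of compact pieces, each contained in a sheet with uniformly continuous derivative. At a sufficiently deep level, all cubes whose closure meets a given piece have distinct factors. Hence $A^m$ meets the piece in a set of upper box dimension at most $k-m\alpha$. This bounds the packing dimension.
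\end{proof}

The same argument works at unit scale, and does not need translation invariance there.

\begin{cor}\label{cor:stable}
Let $\theta\colon B(0,1)\subset\R^k\to(]0,1[^d)^m\setminus\Delta$ be $C^1$, with $D\theta(0)$ admissible and oblique. There is a $C^1$ neighbourhood of $\theta$ such that, with positive probability, $A^m$ meets the image of every map in that neighbourhood.
\end{cor}

\begin{proof}
Lemma \ref{lem:local} applies to all maps close to $\theta$, with $\Lambda_0=D\theta(0)$ and a common $\rho$, $E$ and $\ell$. The conclusion holds on $\mathfrak R(\U,\ell)$.
\end{proof}

\begin{rem}
Obliqueness is automatic for patterns, but it cannot be dropped from Corollary \ref{cor:stable}. Take $m=1$, $d=2$, $1<s\le\frac32$, and the line $y=\frac12$. The upper and lower halves of the construction leave traces $E^+$ and $E^-$ on this line. These are independent one-dimensional percolations, and $p^2\le\frac12$. The argument of Lemma \ref{lem:polar} shows that they are almost surely disjoint. Choose a smooth $\varphi$ that is negative on $E^+$ and positive on $E^-$. By compactness, the curve $y=\frac12+t\varphi(x)$ misses $A$ for all small $t>0$.
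\end{rem}

\subsection{Optimality of the results}\label{ss:opt}
A semialgebraic manifold $V$ is a finite union of smooth manifolds $S$ on each of which every $\pi_I$ has constant rank. To see this, decompose $V$ into smooth semialgebraic manifolds \cite[\S2.9]{BCR98}. On each of them, the set where some rank is not locally constant is semialgebraic of smaller dimension, and we use induction. This is the only property of $V$ that we need. Note that $T_aS\subset T_aV$ for $a\in S$.

\begin{proof}[Proof of the converse in Theorem \ref{thm:main}]
Let $s\le s_1(V)$. For each stratum $S$ there is $I\ne\varnothing$ such that $\pi_I|_S$ has rank at most $\alpha|I|$. By the constant rank theorem, $\pi_I(S)$ is a countable union of manifolds of that dimension, and it avoids the diagonals. By Lemma \ref{lem:polar}, it almost surely misses $A^{|I|}$. Hence $S$ misses $A^m$.
\end{proof}

\subsection{Similar and isometric copies}
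\begin{proof}[Proof of Corollary \ref{cor:similar}]
Let $V$ be the orbit of the tuple $S=(a_i)$ under isometries or under similarities. It is a smooth semialgebraic pattern. The map $\pi_I$ is equivariant, so its rank on $V$ is constant and equals the dimension of the orbit of $(a_i)_{i\in I}$.

Let this subtuple have affine dimension $j\ge1$. Its stabilizer is a copy of $O(d-j)$. So the rank is $\binom{d+1}2-\binom{d-j}2=D_j$ for isometries, and $D_j+1$ for similarities. Singletons have rank $d$ and do not affect the minima. Since $D_j$ is nondecreasing for $j\le d$, the formulas follow.

For a simplex with $j+1$ vertices we have $m_i=\min\{i,j\}+1$, and the minima are attained at $i=j$. For (2), note that $D_j+1\ge2d$ and $m_j\le m$, with equality in both when $j=1$ and $S$ is collinear. Now apply Theorems \ref{thm:main} and \ref{thm:sz}.
\end{proof}

\section{Patterns in sets of positive measure}

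\subsection{Existence of patterns}
The next proposition concerns the product model.

\begin{prop}\label{prop:marg}
Let $\Lambda$ be injective, with each $\pi_i\Lambda$ onto and $s>s_2(\Lambda\R^k)$. Let $\U$ be small, and let $\gamma$, $b$ and $\cS^\circ$ be as in Proposition \ref{prop:pos}. Almost surely there is $K<\infty$ with the following property. For each $\phi\in\cS^\circ$ and all Borel sets $B_i$ with $K\sum_i\nu^{(i)}(B_i)<Y^\phi$, the sheet $\phi$ contains a point $x\in[0,1]^M$ with $x_i\notin B_i$ for all $i$.
\end{prop}

\begin{proof}
The map $\Lambda$ is admissible and oblique, so $Y^\phi$ is defined. Fix $i$. Choose linear coordinates $(v,w)\in\R^d\times\R^{k-d}$ in which $\pi_i\Lambda(v,w)=v$. The injective map $\Lambda^i(w)=\pi^i\Lambda(0,w)$ satisfies
\[
\rank\pi_J\Lambda^i=\rank\pi_{J\cup\{i\}}\Lambda-d>\alpha|J|\qquad(\varnothing\ne J\subset[m]\setminus\{i\}).
\]
So it is admissible for the other $m-1$ percolations. It need not be oblique.

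For $\phi\in\cS^\circ$, the map $F(v,w)=(\pi_i\phi(v,w),w)$ has derivative uniformly close to the identity. It is therefore a diffeomorphism of $\R^k$, and $[DF^{-1}]_\gamma=O(1)$. If $\U$ is small, the fibres $\phi_x(w)=\pi^i\phi(F^{-1}(x,w))$ are sheets for a small ball around $\Lambda^i$, with $[D\phi_x]_\gamma=O(1)$.

Let $\chi'_n$ and $\mu_n'$ be the analogues of $\chi_n$ and $\mu_n$ for the other $m-1$ factors. Then $\chi_n\le\chi_n'\circ\pi^i$. Put $\sigma_n=\chi_n\mu_n\eta_\phi$. Change variables by $F$ and use the first part of Proposition \ref{prop:conv}. For every Borel set $B\subset\R^d$ we get
\[
\sigma_n(\pi_i^{-1}B)\le O(1)\int_B\nu_n^{(i)}(x)\Bigl(\int\chi_n'\mu_n'\,d\eta_{\phi_x}\Bigr)dx\le K\nu^{(i)}_n(B),
\]
with $K$ independent of $n$, $i$, $B$ and $\phi$.

Let $\sigma$ be a weak limit point of $(\sigma_n)$. It is supported on $\phi(\R^k)\cap[0,1]^M$, has mass $Y^\phi$, and its $i$th marginal is at most $K\nu^{(i)}$. So the sets $\pi_i^{-1}B_i$ cannot cover its support.
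\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:sz}]
It suffices to consider rational $\gamma$. The hypotheses on $\Lambda$ in Proposition \ref{prop:marg} are open. So countably many of the corresponding balls $\U$ have interiors covering all such maps.

For each $(\U,\gamma,\ell)$ consider the following event $\mathfrak R$. All cubes of level $\ell$ are retained, and $\inf_{\cS^\circ}Y^\phi\ge\kappa K$ after renormalizing each $Q\in\Q^M_\ell$ with distinct factors. By Proposition \ref{prop:pos} and Harris' inequality, all these infima are positive with positive probability. The constants $K$ are almost surely finite. So we can fix $\kappa>0$ with $\PP(\mathfrak R)>0$. Assume the conclusion of Lemma \ref{lem:lln} for all these events.

Given $A'$, choose $x_0$ such that $\nu(P_0\setminus A')/\nu(P_0)\to0$ as the dyadic cube $P_0$ shrinks to $x_0$. This is possible by martingale convergence. Choose $a\in V$ with $s>s_2(T_aV)$, and repeat the construction \eqref{eq:zoom} with a $C^{1,\gamma}$ parametrization $\theta$. Now $[D\phi_0]_\gamma$ is uniformly bounded. So Lemma \ref{lem:local} produces sheets in $\cS^\circ$, with $\U$ and $\ell$ independent of the small cube $P_0$. Fix $P_0$ so small that
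\[
\nu(P_0\setminus A')<\tfrac12\PP(\mathfrak R)\,\kappa\,2^{-s\ell}\nu(P_0).
\]

For all large $n$, the cube $P_0$ contains at least $\frac12\PP(\mathfrak R)2^{sn}\nu(P_0)$ retained rich cubes of level $n$. One of them, $P$, satisfies $\nu(P\setminus A')<\kappa2^{-s(n+\ell)}$. Let $Q\subset P^m$ be the cube of level $n+\ell$ given by Lemma \ref{lem:local}, and let $B_i$ be the renormalized copy of $\overline{Q_i}\setminus A'$.

On $Q_i$, the measure $\nu$ is $2^{-s(n+\ell)}$ times a copy of $\nu^{(i)}$. Boundaries of dyadic cubes are null, and the $Q_i$ are disjoint. Hence $\sum_i\nu^{(i)}(B_i)<\kappa$. Proposition \ref{prop:marg} gives a point of $(A')^m\cap f^{-1}(rV)$. This works for every small $r$.
\end{proof}

\subsection{Lack of patterns in sets of full measure}
\begin{proof}[Proof of the converse in Theorem \ref{thm:sz}]
Let $s\le s_2(V)$, and let $S$ be a stratum as in \S\ref{ss:opt}. It suffices to show that, for some $i$, the set $\pi_i(S\cap A^m)$ is almost surely $\nu$-null. We then remove these finitely many sets from $A$.

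If some $\pi_i|_S$ has rank less than $d$, then $\pi_i(S)$ is Lebesgue null and we are done. Otherwise choose $I$, with $|I|\geq2$, such that $\pi_I|_S$ has rank at most $d+\alpha(|I|-1)$. Fix $i\in I$. The set $\pi_I(S)$ is a countable union of compact pieces $E$ of manifolds on which $\pi_i$ is a submersion. We take the pieces so small that the sets $\pi_l(E)$, $l\in I$, are disjoint.

Each fibre $E_x=\{(x_l)_{l\in I\setminus\{i\}}:(x_l)_{l\in I}\in E,\ x_i=x\}$ lies in a manifold of dimension at most $\alpha(|I|-1)$. By Lemma \ref{lem:polar}, the random compact set $Z=\{x:E_x\cap A^{|I|-1}\ne\varnothing\}$ contains any given point with probability zero. Take $n$ so large that no closed cube of level $n$ meets two of the sets $\pi_l(E)$. Given $\BB_n$, the set $Z$ is independent of $\nu|_{\pi_i(E)}$. Fubini's theorem gives $\EE\,\nu(Z)=0$. Since $\pi_i(E\cap A^{|I|})\subset Z$, the claim follows.
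\end{proof}

\subsection{Failure for $C^1$ maps}\label{ss:counter}
Here $d=2$ and the norm is Euclidean. Almost surely $\mathcal H^1(A\cap\Gamma)=0$ for every rectifiable curve $\Gamma$ \cite{BJJKP21}. Fix such a realization. The following flattening device is standard for purely unrectifiable sets; compare \cite{Bat20}.

\begin{lemma}\label{lem:flat}
Let $w\colon\R^2\to\R$ be bounded and $\e$-Lipschitz, and let $\tau>0$. Then $w$ is a uniform limit of smooth functions $w'$ such that $|\nabla w'|\le\e+\tau$ everywhere and $|\nabla w'|\le\tau$ near $A$.
\end{lemma}

\begin{proof}
Define
\[
w_j(x)=\inf\Bigl\{w(y)+\int_\Gamma\bigl(\tau+\e\,\mathbf 1[\dist(\cdot,A)>1/j]\bigr)\,ds\Bigr\},
\]
where the infimum is over all $y$ and all rectifiable curves $\Gamma$ from $y$ to $x$. Then $w_j\le w$. Moreover $w_j$ is $(\e+\tau)$-Lipschitz, and locally $\tau$-Lipschitz near $A$. It suffices to show that $w_j\to w$ uniformly, since we can then mollify.

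If not, there are $c>0$ and, along a subsequence, curves $\Gamma_j$ from $y_j$ to $x_j$ for which the expression in braces is at most $w(x_j)-c$. Their lengths are bounded, and they come within distance $1$ of $A$. So we may assume that they converge uniformly to a rectifiable curve $\Gamma$ from $y$ to $x$. By lower semicontinuity of length,
\[
\liminf\int_{\Gamma_j}\mathbf 1[\dist(\cdot,A)>1/j]\,ds\ge\mathcal H^1(\Gamma\setminus A)=\mathcal H^1(\Gamma)\ge|x-y|.
\]
Thus $w(y)+\e|x-y|\le w(x)-c$, which contradicts the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We construct a $C^1$ function $g$ with $\partial_1g\ge\frac12$ such that the image measure $g\nu$ is singular. All the functions considered map $A$ into $J=[-2,3]$.

For continuous $g$, let $\rho_g$ be the density of the absolutely continuous part of $g\nu$. Put $\Phi(g)=\int\sqrt{\rho_g}\,dt$, so that $\Phi(g)=0$ exactly when $g\nu$ is singular. The functional $\Phi$ is upper semicontinuous for uniform convergence on $A$. Indeed, it is the infimum of $\frac12(\int\varphi\circ g\,d\nu+\int_Jdt/\varphi)$ over positive continuous functions $\varphi$ on $J$.

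Let $\e_j=1/(20\sqrt j)$, $g_1(x)=x^1$ and $U_1=\R^2$. We construct smooth functions $g_{j+1}=g_j+v_j$ and decreasing open sets $U_j\supset A$ such that:
\begin{enumerate}
\item[(a)] $v_j$ is supported in $U_j$, $|\nabla v_j|\le2\e_j$ everywhere, and $|\nabla v_j|\le2^{-j}/10$ on $U_{j+1}$;
\item[(b)] $\Phi(g_{j+1})\le(1-\e_j^2/16)\Phi(g_j)+2^{-j}$;
\item[(c)] $\sup|v_j|$ is as small as we wish, given the previous choices.
\end{enumerate}
A point lies in at most one of the sets $U_j\setminus U_{j+1}$. So (a) gives
\begin{equation}\label{eq:c1}
\sum_{j\ge n}|\nabla v_j|\le2\e_n+2^{1-n}/10\le\tfrac12 ,
\end{equation}
and the same bound holds for partial sums. In particular $|\nabla g_j|\le\frac32$ at every stage.

Given $g_j$ and $U_j$, fix a smooth cutoff $\zeta$ compactly supported in $U_j$, with $0\le\zeta\le1$ and $\zeta=1$ near $A$. Let $w=\e_j\lambda^{-1}\sin(\lambda g_j)$, which is $\frac32\e_j$-Lipschitz. Then $g_j+w$ is $g_j$ followed by the diffeomorphism $t\mapsto t+\e_j\lambda^{-1}\sin\lambda t$. As $\lambda\to\infty$,
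\[
\Phi(g_j+w)=\int\sqrt{\rho_{g_j}(t)(1+\e_j\cos\lambda t)}\,dt\longrightarrow\frac{\Phi(g_j)}{2\pi}\int_0^{2\pi}\sqrt{1+\e_j\cos t}\,dt .
\]
The limit is at most $(1-\e_j^2/16)\Phi(g_j)$. Take $\lambda$ large and $\tau$ small, and let $w'$ from Lemma \ref{lem:flat} be very close to $w$. Then $v_j=\zeta w'$ satisfies (a)--(c) for a suitable $U_{j+1}$. For (b) we use upper semicontinuity.

By (c) and \eqref{eq:c1}, $g_j$ converges in $C^1$ to a function $g$ with $\partial_1g\ge\frac12$. Since $\sum\e_j^2=\infty$, (b) gives $\Phi(g_j)\to0$. By (c) and upper semicontinuity, we can ensure that $\Phi(g)\le\Phi(g_j)+1/j$ for all $j$. Hence $g\nu$ is singular.

Let $E\subset\R$ be a Lebesgue null Borel set carrying $g\nu$. By Fubini's theorem, $g\nu(E+r)=0$ for almost every $r$. Choose a countable dense set $R\subset(0,\infty)$ of such $r$, and put
\[
f(x)=(g(x),x^2),\qquad A'=A\cap g^{-1}\Bigl(E\setminus\bigcup_{r\in R}(E+r)\Bigr).
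\]
Then $f$ is a $C^1$ diffeomorphism of $\R^2$, and $A'$ has full measure. Finally, $g(x)-g(y)\notin R$ for all $x,y\in A'$.
\end{proof}

\end{document}
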